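\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}
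\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title{Polynomial Craig Interpolants without the Archimedean Condition:\\
Existence, Degree and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many methods for nonlinear Craig interpolation search for an interpolant that is a single
polynomial inequality $h(\xx)>0$. Such an interpolant always exists for contradictory formulas
that define compact sets. It may fail to exist once strict inequalities or unbounded variables
occur, and for this general case neither a degree bound nor an algorithm of elementary complexity
seems to be known. In this paper, we first characterize the existence of a polynomial interpolant
for two arbitrary polynomial formulas by a finite parity condition. Then, we show that if one
exists, there is one whose degree is polynomial in the input size when the number of variables is
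fixed. In general the bound is singly exponential in the number of local variables, which is
unavoidable, and doubly exponential in the number of common variables. Within the same time bound,
we decide existence over both the real and the rational coefficient field, and we compute a
rational interpolant whenever there is one. In particular, separability of two semi-algebraic sets
by a polynomial is decidable in polynomial time in every fixed dimension. Finally, we prove that
the existence problem is PSPACE-complete for formulas of linear arithmetic.
\end{abstract}

\section{Introduction}\label{sec:intr}

Craig interpolants let a verification tool summarize why two parts of a system are incompatible,
using only the variables that the parts share. They were brought into model checking by McMillan
\cite{McM03} and into abstraction refinement by Henzinger \emph{et al.} \cite{HJMM04}. In nonlinear
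real arithmetic, quantifier elimination always yields an interpolant, and Jovanovi\'c and Dutertre
\cite{JD21} obtain interpolants from cylindrical decompositions. The results are Boolean
combinations of many inequalities. Methods based on convex optimization look instead for a
\emph{polynomial interpolant}, that is, a single inequality $h(\xx)>0$.

In \cite{DXZ13}, Dai \emph{et al.} computed polynomial interpolants by semi-definite programming
when all variables are common. In \cite{GDX16}, Gan \emph{et al.} allowed local variables for
concave quadratic constraints. In \cite{Gan20}, Gan, Xia, Xue, Zhan and Dai proved that a
polynomial interpolant, even one with rational coefficients, always exists for non-strict
inequalities under the Archimedean condition. They left strict inequalities as an open direction.
In \cite{KLLMN}, Korda \emph{et al.} bounded the degree for compact basic sets in terms of the
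distance between the sets. In \cite{Wu24}, Wu \emph{et al.} treated unbounded sets by
homogenization. Their existence theorem allows a square root in the interpolant, and assumes that
the closures of the two sets are disjoint, also at infinity. The following example shows what can
happen when the closures meet.

\begin{example}\label{ex:intro}
\begin{itemize}
\item[(a)] The formulas $x_1>0\wedge x_2>0$ and $x_1<0\wedge x_2<0$ have the interpolant
$x_1+x_2>0$.
\item[(b)] The formulas $x_1<0\vee x_2>0$ and $x_1>0\wedge x_2<0$ have no polynomial interpolant.
Indeed, $h$ would change sign across the line $x_2=0$ where $x_1>0$, but not where $x_1<0$. So its
order along this line would be both odd and even.
\item[(c)] The formula $x>0\wedge x^2>2$ and its negation have the interpolant $x-\sqrt2>0$, but
no polynomial interpolant with rational coefficients. A rational polynomial that changes sign at
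$\sqrt2$ also changes sign at $-\sqrt2$.
\end{itemize}
\end{example}

The underlying question, whether two semi-algebraic sets can be separated by a polynomial, is a
classical one in real algebraic geometry. It goes back to Mostowski \cite{Mos76}. Br\"ocker
reduced it to infinitely many conditions on finite spaces of orderings
\cite[Theorem IV.7.12]{ABR96}. The work closest to ours is that of Acquistapace, Andradas and
Broglia \cite{AAB99}, who proved that the question is decidable for real coefficients. Their
procedure first resolves singularities, and then examines the parities along the walls of the two
sets recursively. We know of no elementary bound for it: the bounds for resolution in \cite{BGMW}
lie in the Grzegorczyk class $\mathcal{E}^{m+3}$ in dimension $m$. Nor do we know of a degree bound
for the general case. Without one, a failed search at a given degree does not tell whether to try
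a higher degree.

In this paper, we consider arbitrary quantifier-free formulas $\phi(\xx,\yy)$ and $\psi(\xx,\zz)$
with integer coefficients. Let $r$ be the number of common variables, $\ell$ the number of local
variables, and $L\ge2$ a bound on the bit length of the formulas and on their degrees. The
coefficient field $\KK$ of the interpolant is $\QQ$ or $\RR$.

\begin{theorem}\label{the:main}
There is an absolute constant $c$ such that the following holds with
$\Delta=L^{(\ell+1)2^{(r+1)^c}}$.
\begin{itemize}
\item[(a)] If $\phi$ and $\psi$ have an interpolant $h>0$ with $h\in\KK[\xx]$, then they have one
with $\deg h\le\Delta$.
\item[(b)] Whether such an interpolant exists can be decided in $O(\Delta)$ bit operations.
\item[(c)] If $\KK=\QQ$ and such an interpolant exists, one can be computed in $O(\Delta)$ bit
operations.
\end{itemize}
The same statements hold if one requires in addition that $\psi\models h<0$.
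\end{theorem}

For $\ell=0$ and $\KK=\RR$, this solves the separation problem of \cite{AAB99} in doubly
exponential time, and in polynomial time in each fixed dimension. For $\KK=\QQ$, which is the case
needed in verification, we are not aware of an earlier decision procedure. For each fixed $r\ge1$,
the degree bound $L^{O(\ell+1)}$ is optimal up to the constant in the exponent
(Example~\ref{ex:cheb}).

Our second result determines the complexity exactly when all atoms are linear. Recall that for
contradictory formulas defining compact sets, the answer to the existence question is always yes.

\begin{theorem}\label{the:pspace}
For $\KK=\QQ$ and for $\KK=\RR$, deciding whether two formulas of linear real arithmetic have a
polynomial interpolant is {\rm PSPACE}-complete. Hardness holds for contradictory formulas in
which all variables are bounded.
\end{theorem}

The idea of testing parities along walls recursively is due to \cite{AAB99}. We add two
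ingredients. The first replaces resolution of singularities. We show that the pieces cut out by a
family of polynomials closed under derivatives and subdiscriminants are \emph{sch\"on} in the sense
of Tevelev \cite{Tev07}, so that they have explicit toroidal compactifications. The second replaces
Br\"ocker's theorem. From a consistent choice of parities we construct the separating polynomial
directly, as a weighted sum of monomials in that family.

The rest of the paper proceeds as follows. Section~\ref{sec:prel} collects effective tools and
states the problem. Section~\ref{sec:exist} proves the existence criterion together with the degree
bound, and Section~\ref{sec:alg} turns it into an algorithm. Section~\ref{sec:lin} applies it to
linear formulas. Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prel}

We begin with our conventions on complexity and four tools of a standard nature. After that we
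formulate the problem geometrically.

\subsection{Effective Semi-Algebraic Geometry}

Fix a dimension $n\ge2$ and an input size $L\ge2$. A number is \emph{small} if its absolute value
is at most $L^{2^{n^{O(1)}}}$, and an integer vector is small if its entries are. A rational
polynomial or a formula is small if it has $n^{O(1)}$ variables, small degrees and small bit
length. A semi-algebraic set or function is small if it has a small quantifier-free description
over $\ZZ$. A polynomial over $\KK$ is \emph{moderate} if its degree is small and its coefficients
are at most $2^T$ in absolute value for a small $T$; for $\KK=\QQ$ we also require small bit length.

The letter $T$ denotes small positive integers, which may grow from one occurrence to the next.
Each construction below has $n^{O(1)}$ rounds, and each round replaces a bound $T$ by at most
$T^{2^{n^{O(1)}}}$. Hence all bounds stay small, uniformly in the input. The distance to the empty
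set is taken to be $1$. We use the following two facts.

\begin{itemize}
\item[(E1)] In small time one can eliminate the quantifiers from a small first-order formula, list
the realizable sign conditions of a small family of small polynomials, and find a rational point in
a small set with nonempty interior. This is cylindrical decomposition \cite[Chapter 11]{BPR06}.
\item[(E2)] In small time one can compute equations for the components of the complex zero set of
a small family of small polynomials, irreducible over $\QQ$ or absolutely irreducible
\cite{Chi86,Gri86}. In the second case each component is defined over its own number field, given
by a small polynomial.
\end{itemize}

\begin{lemma}[\L ojasiewicz inequality]\label{lem:loj}
Let $f,g$ be small functions on a small set, with $f>0$ and $0<g\le\frac12$. Suppose that for each
$\epsilon>0$, $f$ has a positive lower bound on $\{g\ge\epsilon\}$. Then $f\ge g^T$ for some small
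$T$. In particular, a small function with positive infimum is at least $2^{-T}$.
\end{lemma}
\begin{proof}
The function $\theta(\epsilon)=\inf(\{f(x)\mid g(x)\ge\epsilon\}\cup\{1\})$ is small, positive and
nondecreasing on $(0,\frac12]$. It satisfies $Q(\epsilon,\theta(\epsilon))=0$ for a small integer
polynomial $Q$, and we may assume $Q(\epsilon,0)\not\equiv0$. If $\epsilon^k$ is the lowest power in
$Q(\epsilon,0)$, then for $\epsilon\le2^{-T}$ we have
$\frac12\epsilon^k\le|Q(\epsilon,0)-Q(\epsilon,\theta(\epsilon))|\le2^T\theta(\epsilon)$.
By monotonicity, $\theta(\epsilon)\ge\epsilon^T$ on $(0,\frac12]$ for a larger $T$. Finally
$f\ge\theta(g)$.
\end{proof}

\begin{definition}[Stratifying Family]
A finite family $\cP=\cP_1\cup\dots\cup\cP_n$ with $x_k\in\cP_k\subset\ZZ[x_1,\dots,x_k]$ is
\emph{stratifying} if, for each $k$,
\begin{itemize}
\item[(i)] each $P\in\cP_k$ has positive degree and constant leading coefficient in $x_k$, and
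$\partial P/\partial x_k$ is constant or belongs to $\cP_k$;
\item[(ii)] the nonconstant subdiscriminants of $\Pi_k=\prod_{P\in\cP_k}P$ with respect to $x_k$
belong to $\cP_{k-1}$.
\end{itemize}
A \emph{piece} is a nonempty set
$U_J=\{x\in\CC^n\mid \forall P\in\cP:\ P(x)=0\Leftrightarrow P\in J\}$, where $J\subseteq\cP$.
A \emph{component} is a $\KK$-irreducible component of a piece that has a real point.
\end{definition}

After a linear change of coordinates, the nonconstant members of any small family of small
polynomials lie in a small stratifying family. Indeed, for $k=n,\dots,1$, substitute $x_i+c_ix_k$
for $x_i$ ($i<k$) with small integers $c_i$ that make the leading coefficients constant, add $x_k$
and the derivatives, and pass the subdiscriminants down. By Thom's lemma, the closure of a nonempty
set given by a sign condition on $\cP$ is obtained by relaxing the strict inequalities
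\cite[Section 9.1]{BCR98}.

\begin{lemma}\label{lem:pieces}
Each piece is smooth and equidimensional, and its closure adds only pieces of lower dimension.
Thus the union $Y_j$ of the pieces of dimension at most $j$ is Zariski closed.
\end{lemma}
\begin{proof}
Over a piece of $\cP_1\cup\dots\cup\cP_{k-1}$, the polynomial $\Pi_k$ has a constant number of
distinct roots. Locally these roots are holomorphic functions that never meet, and each has
constant multiplicity in each $P\in\cP_k$. So a piece of the next level is either the complement of
their graphs, if $J\cap\cP_k=\emptyset$, or locally a union of graphs. Hence $U_J$ is smooth of
dimension $\#\{k\mid J\cap\cP_k=\emptyset\}$. If another piece $U_{J'}$ meets the closure of $U_J$,
then $J'\supsetneq J$. At the first level $k$ where they differ we have $J\cap\cP_k=\emptyset$,
because the graphs are closed and disjoint. So the dimension drops.
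\end{proof}

\begin{lemma}\label{lem:zar}
The $\KK$-irreducible components of the real Zariski closure over $\KK$ of a small set $E$ can be
computed in small time. Each is the zero set of a nonnegative moderate polynomial over $\KK$ that
is a small function.
\end{lemma}
\begin{proof}
Take a stratifying family containing the polynomials that describe $E$. If a component $V$ meets
$E$, then $E\cap V(\RR)$ is open in $V(\RR)$, and so is Zariski dense in the smooth variety $V$.
Thus the closure of $E$ is the union of the corresponding sets $\ov V(\RR)$. Compute them by (E2),
keep the maximal ones, and take the sums of the squares of their equations.
\end{proof}

The next lemma uses Newman's rational approximation of the sign function \cite{New64}, in the way
it is used by Beigel, Reingold and Spielman \cite{BRS95}.

\begin{lemma}\label{lem:cut}
Let $W$ be a small closed subset of a unit ball and let $T$ be small. There is a quotient $s\ge0$
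of two small polynomials, whose denominator has no real zero, such that $s\le2^{-T}$ on $W$, and
$s\ge1$ at all points of the ball at distance at least $2^{-T}$ from $W$.
\end{lemma}
\begin{proof}
If $W=\emptyset$, take $s=1$. Otherwise Thom's lemma gives
$W=\bigcup_{i\le p}\bigcap_{l\le p}\{q_{il}\le0\}$, where $p$ and the polynomials $q_{il}$ are
small and $|q_{il}|\le1$ on the ball. By Lemma~\ref{lem:loj} there is $\gamma=2^{-k}$, with $k$
small, such that $\min_i\max_lq_{il}\ge\gamma$ at the distant points. Put
\[
\rho(v)=\prod_{i=0}^k(v+2^{-i}),\qquad
\theta(v)=\frac{\rho(v)^{2K}}{\rho(v)^{2K}+\rho(-v)^{2K}},\qquad
s=\prod_{i\le p}\Big(2\sum_{l\le p}\theta(q_{il}-\gamma)\Big).
\]
We have $|\rho(-v)|\le\rho(v)$ for $v\ge0$, and $|\rho(-v)|\le\rho(v)/3$ for $\gamma\le v\le2$.
Hence $0\le\theta\le1$, $\theta\ge\frac12$ on $[0,\infty)$, and $\theta\le9^{-K}$ on $[-2,-\gamma]$.
So $s\ge1$ at the distant points, and $s\le(2p)^p9^{-K}$ on $W$. A small $K$ suffices.
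\end{proof}

\subsection{Problem Description}

Following the usage in verification, a formula $I(\xx)$ is an \emph{interpolant} of $\phi(\xx,\yy)$
and $\psi(\xx,\zz)$ if $\phi\models I$ and $I\wedge\psi\models\bot$.

\begin{problem}\label{prob}
Let $\phi(\xx,\yy)$ and $\psi(\xx,\zz)$ be Boolean combinations of polynomial inequalities with
integer coefficients. Decide whether there is $h\in\KK[\xx]$ such that $h>0$ is an interpolant,
and find such an $h$.
\end{problem}

Put $A=\{\xx\mid\exists\yy.\,\phi\}$ and $B=\{\xx\mid\exists\zz.\,\psi\}$. A \emph{weak separator}
is a polynomial over $\KK$ that is $\ge0$ on $A$ and $\le0$ on $B$. Problem~\ref{prob} asks for a
weak separator with no zero in $A$. We will determine exactly where weak separators are forced to
vanish.

\section{Existence of Interpolant}\label{sec:exist}

The argument has four steps. We first reduce to bounded sets (Proposition~\ref{prop:bounded}).
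Second, we compactify each piece of a stratifying family (Lemmas~\ref{lem:schon}--\ref{lem:embed}).
Third, we show that separation on one component is governed by a choice of parities along the
boundary of this compactification (Theorem~\ref{the:parity}). Last, we patch the separators of the
components together, in order of decreasing dimension.

\begin{proposition}\label{prop:bounded}
Let $\iota(\xx)=(2\xx,|\xx|^2-1)/(|\xx|^2+1)\in\RR^{r+1}$. The functions $\sgn h$, for $h$ a
polynomial over $\KK$ in $r$ variables, are exactly the functions $\sgn(H\circ\iota)$, for $H$ a
polynomial over $\KK$ in $r+1$ variables. Given $H$, one can take $\deg h\le2\deg H$.
\end{proposition}
\begin{proof}
Given $H$, take $h=(1+|\xx|^2)^{\deg H}H\circ\iota$. Given $h$, take
$H(u,v)=(1-v)^{\deg h}h(u/(1-v))$, and note that $v<1$ on the image of $\iota$.
\end{proof}

So from now on $A,B\subset\RR^n$, $n=r+1$, are small bounded sets. Let $\ov A,\ov B$ be their
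Euclidean closures and $C=\ov A\cup\ov B$. Fix a small stratifying family $\cP$ that contains the
polynomials describing $\ov A$ and $\ov B$. For each component $V$, the sets $\ov A\cap V(\RR)$ and
$\ov B\cap V(\RR)$ are then unions of connected components of $V(\RR)$.

\begin{definition}
A component $V$ is \emph{separable} if some polynomial over $\KK$, not identically zero on $V$, is
$\ge0$ on $\ov A\cap V(\RR)$ and $\le0$ on $\ov B\cap V(\RR)$. Let $Z$ be the union of the sets
$\ov V(\RR)$ over the components that are not separable, where $\ov V$ is the Zariski closure.
\end{definition}

\begin{theorem}\label{the:universal}
Every weak separator vanishes on $Z$. There is a moderate weak separator $h^*$ that has no zero in
$C\setminus Z$.
\end{theorem}

The first assertion follows from the definition by continuity. The second is proved at the end of
this section.

\subsection{Compactification of a Piece}

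Fix a piece $U=U_J$ of dimension $j$, and let $P_1,\dots,P_N$ be the members of $\cP\setminus J$.
The map $\Phi=(P_1,\dots,P_N)$ is a closed embedding of $U$ into the torus $\TT=(\CC^*)^N$, since
each $x_k$ is one of the $P_i$ or vanishes on $U$. For $a\in\ZZ^N$ we write $P^a=\prod P_i^{a_i}$.

For $w\in\ZZ^N$ let $\cU_w\subset\CC\times\TT$ be the closure of
$\{(t,t^{-w}\Phi(x))\mid t\ne0,\ x\in U\}$. Its scheme-theoretic fibre over $t=0$ is the
\emph{initial degeneration} $\mathrm{in}_wU$, which is unchanged when $w$ is replaced by a positive
multiple. The \emph{tropicalization} $\Trop(U)\subset\RR^N$ is the closed cone, in general not
convex, whose integer points are the $w$ with $\mathrm{in}_wU\neq\emptyset$. It is the support of a
balanced rational fan of pure dimension $j$. See \cite{MS15} for these notions.

The following lemma says that $U$ is sch\"on. Its proof rests on a version of Thom's lemma for
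Laurent series. Derivatives play a similar role in Cohen's cell decomposition \cite{Coh69}.

\begin{lemma}\label{lem:schon}
Every initial degeneration of $U$ is smooth.
\end{lemma}
\begin{proof}
Let $(0,c)\in\cU_w$. Call a sequence $(t_i,x_i)\in\CC^*\times U$ \emph{approaching} if
$(t_i,t_i^{-w}\Phi(x_i))\to(0,c)$. A \emph{chart} is a holomorphic map $x(t,z)\in U$, defined for
$(t,z)\in\CC\times\CC^j$ near $0$ with $t\ne0$, such that
\begin{itemize}
\item[(1)] $u(t,z)=t^{-w}\Phi(x(t,z))$ extends holomorphically to $t=0$, and $u(0,0)=c$;
\item[(2)] $z\mapsto u(0,z)$ is an immersion at $0$;
\item[(3)] every approaching sequence has a subsequence with $x_i=x(t_i,z_i)$ and $z_i\to0$.
\end{itemize}
If a chart exists, then near $(0,c)$ the space $\cU_w$ is the image of the immersion
$(t,z)\mapsto(t,u(t,z))$. It is then smooth over the $t$-line, so $\mathrm{in}_wU$ is smooth at $c$.
We show by induction on $n$ that a chart exists after replacing $w$ by a multiple $ew$. Note that
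the substitution $t\mapsto t^e$ turns a chart for $w$ into one for $ew$. The case $n=0$ is trivial.

Write $x=(x',y)$. Let $x'(t,z')$ be a chart for the piece below $U$, at the corresponding parts of
$w$ and $c$. After a substitution $t\mapsto t^e$, the distinct roots $\xi_1,\xi_2,\dots$ of
$\Pi_n(x'(t,z'),y)$ are single-valued. They are meromorphic, with poles only on $t=0$, because the
leading coefficient is constant. They do not meet for $t\ne0$. Hence
\[
\xi_a-\xi_b=t^{m_{ab}}\cdot(\text{a holomorphic unit})\qquad(a\ne b).
\]
Put $m_{aa}=\infty$.

\emph{A property of derivatives.} Set $z'=0$, and let $y$ and $\delta\ne0$ be Laurent series in
$t$. For $P\in\cP_n$ write $P(x',y+\delta s)=t^v(p(s)+O(t))$ with $0\ne p\in\CC[s]$. The degree of
$p$ is the number of roots $\xi_b$ of $P$, with multiplicity, such that
$\ord(y-\xi_b)\ge\ord\delta$. If $\deg p\ge2$, then $\partial P/\partial y\in\cP_n$, and its
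polynomial is a nonzero multiple of $p'$. Therefore:
\begin{equation}\label{eq:thom}
\text{if $\ord(y-\xi_b)\ge\ord\delta$ for some $b$, then $\deg p=1$ for some $P\in\cP_n$.}
\end{equation}
Now suppose that $y\ne\tilde y$, and that for each $P\in\cP_n$ the series $P(x',y)$ and
$P(x',\tilde y)$ are both zero or have the same leading term. With $\delta=\tilde y-y$ we get
$p(0)=p(1)$ for all $P$. So \eqref{eq:thom} gives
\begin{equation}\label{eq:close}
\ord(\tilde y-y)>\ord(y-\xi_b)\quad\text{for all }b.
\end{equation}

\emph{Case $J\cap\cP_n\ne\emptyset$.} Along a subsequence of an approaching sequence,
$x_i=(x'(t_i,z_i'),\xi_a(t_i,z'_i))$ with $a$ fixed and $z_i'\to0$. On the map $(x',\xi_a)$, each
$P\notin J$ is a power of $t$ times a unit. Evaluating on the subsequence shows that (1) holds, and
(2) is inherited from $x'$. By \eqref{eq:close}, applied to $y=\xi_a$ and $b=a$, no other root
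gives a map into $U$ that satisfies (1). This proves (3).

\emph{Case $J\cap\cP_n=\emptyset$.} For each $a$ choose $P\in\cP_n$ with root $\xi_a$. Let $e_b$ be
the multiplicity of $\xi_b$ in $P$, and let $w_P$ be the entry of $w$ belonging to $P$. The function
$\mu\mapsto\sum_be_b\min(\mu,m_{ab})$ has slopes at least $1$, so it takes the value $w_P$ at a
unique rational number $\mu_a$. After a further substitution, all $\mu_a$ are integers.

Take an approaching sequence. Along a subsequence, $x_i'=x'(t_i,z_i')$ with $z_i'\to0$, and a fixed
root $\xi_a$ is nearest to $y_i$. Then $|y_i-\xi_b|\asymp\max(|y_i-\xi_a|,|t_i|^{m_{ab}})$, where
$\asymp$ means equality up to bounded factors. Since $|P(x_i)|\asymp|t_i|^{w_P}$, it follows that
$|y_i-\xi_a|\asymp|t_i|^{\mu}$ with $\mu=\mu_a$. So we may assume that
$(y_i-\xi_a)/t_i^\mu\to\gamma\neq0$. Consider the map
\begin{equation}\label{eq:chart}
x'=x'(t,z'),\qquad y=\xi_a(t,z')+t^\mu(\gamma+z_j).
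\end{equation}
It contains the subsequence, with parameters $z=(z',z_j)$ tending to $0$. Each $y-\xi_b$ is
$t^{\min(\mu,m_{ab})}$ times a unit. Here no cancellation occurs when $m_{ab}=\mu$, because $\xi_a$
was a nearest root. As before, this gives (1). Applying \eqref{eq:thom} with $\delta=t^\mu$ gives a
coordinate of $u(0,0,z_j)$ that has degree exactly one in $z_j$. Together with (2) for $x'$, this
proves (2).

For (3), let a second map of the form \eqref{eq:chart}, with data
$\tilde a,\tilde\mu,\tilde\gamma$, arise from another approaching sequence. Let $y,\tilde y$ be the
last coordinates of the two maps at $z=0$. We have $\mu=\max_b\ord(y-\xi_b)$, and similarly for
$\tilde\mu$. By \eqref{eq:close}, $\ord(\tilde y-y)>\mu$. Hence $\tilde\mu=\mu$ and
$m_{a\tilde a}\ge\mu$. So the second map equals the first with $z_j$ replaced by
$z_j+\tilde\gamma-\gamma+t^{-\mu}(\xi_{\tilde a}-\xi_a)$. This function is holomorphic and vanishes
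at the origin. Thus (3) holds for the first map.
\end{proof}

The number $N$ may be doubly exponential, so we cannot afford general polyhedral or algebraic
computations in $N$ variables. The next two lemmas avoid them.

Let $d$ be the largest degree in $\cP$ and put $D=d^{2n}$. Let $\cH$ be the set of nonzero
$a\in\ZZ^N$ that have at most $j+1$ nonzero entries, all at most $D$ in absolute value. Its
cardinality is small. Let $\Sigma$ be the complete fan cut out by the hyperplanes $a^\perp$,
$a\in\cH$, and let $\Sigma_U$ be the set of its cones that are contained in $\Trop(U)$. Let $X$ be
the closure of $U$ in the toric variety of $\Sigma$. It is complete and defined over $\QQ$. We write
$O_\sigma$ for the torus orbit of a cone $\sigma$, and $X_\sigma=X\cap O_\sigma$.

\begin{lemma}\label{lem:fan}
The tropicalization of each irreducible component of $U$ over $\CC$ is a union of cones of
$\Sigma$. The fan $\Sigma_U$ can be listed in small time, and its rays have small primitive
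generators. For $\sigma\in\Sigma_U$, one can compute a small set of small generators of the lattice
$\sigma^\perp\cap\ZZ^N$.
\end{lemma}
\begin{proof}
Let $U'$ be an irreducible component, and let $\tau$ be a $j$-dimensional cone of some fan with
support $\Trop(U')$. Choose a set $I$ of $j$ coordinates that are linearly independent on $\tau$.
The functions $P_I=(P_i)_{i\in I}$ are algebraically independent on $U'$. By B\'ezout's inequality,
$[\CC(U'):\CC(P_I)]\le D$, and for each $i\notin I$ the functions $P_I,P_i$ satisfy a relation of
degree at most $D$. Every $w\in\tau$ gives equal weight to two monomials of this relation. So some
$a\in\cH$, supported in $I\cup\{i\}$ and with $a_i\ne0$, vanishes on $\tau$. Thus $\spa\tau$ is an
intersection of our hyperplanes, and $\Trop(U')$ lies in the $j$-skeleton of $\Sigma$. By the
balancing condition it is a union of $j$-dimensional cones of $\Sigma$.

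A ray of such a cone is cut out in some $\spa\tau$ by $j-1$ more members of $\cH$. These involve at
most $n^2$ coordinates, which we express through $w_I$ by the relations above. Cramer's rule then
gives a rational generator $w$ with small entries and $w_I\in\ZZ^I$. By the Sturmfels--Tevelev
formula \cite[Theorem 1.1]{ST08}, the degree $[\CC(U'):\CC(P_I)]$ is a sum of positive integers, one
of which is a multiple of the index in $\ZZ^I$ of the projection of $\spa\tau\cap\ZZ^N$. So this
index is at most $D$, and multiplying $w$ by it gives a small integer generator.

The set $X_\sigma$ is nonempty exactly when $\Trop(U)$ meets the relative interior of $\sigma$
\cite[Lemma 2.2]{Tev07}, that is, when $\sigma\in\Sigma_U$. Let $\sgn_\sigma(a)$ be the sign of $a$
on this relative interior. For $a\in\cH$, the monomial $P^a$ extends to a map $X\to\PP^1$. On
$X_\sigma$ it is zero, finite and nonzero, or infinite, according as $\sgn_\sigma(a)$ is $1$, $0$
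or $-1$. Since $\cH=-\cH$, we have $\sigma\in\Sigma_U$ if and only if
\begin{equation}\label{eq:orbit}
\exists R_0\ \forall R>R_0\ \exists x\in U:\quad
\bigwedge_{\sgn_\sigma(a)<0}|P^a(x)|>R\ \wedge\bigwedge_{\sgn_\sigma(a)\ge0}|P^a(x)|\le R_0 .
\end{equation}
The candidate sign vectors are read off the realizable sign conditions of the functions
$|P^a(x)|^2-R^2$ in $2n+1$ real variables. By (E1) we can list them and test \eqref{eq:orbit} in
small time.

Finally, $\sigma^\perp\cap\ZZ^N$ is the kernel of an integer matrix with at most $n$ rows and small
entries. Cramer's rule gives small vectors that form a basis of a sublattice of finite index. Add
to them a basis of the kernel, reduced modulo this sublattice.
\end{proof}

We use two known results on a closed irreducible subvariety of a torus. It is sch\"on if and only
if its initial degenerations are smooth \cite[Proposition 3.9]{HK12}. If it is sch\"on, then for
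\emph{every} fan supported on its tropicalization, the multiplication map from $\TT\times{}$(its
closure) to the toric variety is smooth \cite[Theorem 1.5]{LQ11}. By Lemmas~\ref{lem:schon}
and~\ref{lem:fan} these results apply to the irreducible components of $U$. Their closures in $X$
are disjoint, since each $\cU_w$ is smooth.

Consequently, along $X_\sigma$, the variety $X$ maps smoothly by monomials to the affine toric
variety of the cone $\sigma\subset\spa\sigma$. So near a point of $X_\sigma$, $X$ is the product of
that toric variety with the smooth variety $X_\sigma$, compatibly with orbits and with real points.
We call a $\KK$-irreducible component $S$ of some $X_\sigma$ a \emph{stratum} if it has a real
point, and we put $\sigma_S=\sigma$. The strata with $\sigma_S=0$ are the components $V$ of $U$.
The product structure has the following consequences, where closures are taken in $X$.

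\begin{itemize}
\item[(X1)] The closure of $X_\sigma$ is normal. For each stratum $S$ and each face $\sigma'$ of
$\sigma_S$, exactly one $\KK$-irreducible component $S'$ of $X_{\sigma'}$ has closure meeting $S$.
It is a stratum and $S\subseteq\ov{S'}$. We write $S'\le S$. The set
$\St(S)=\bigcup_{S'\le S}S'(\RR)$ is open, and its complement is $\bigcup_{S''\not\le S}\ov{S''}(\RR)$.
\item[(X2)] Let $S'\le S$, with $\sigma_{S'}$ a facet of $\sigma_S$. Fix a small vector
$\nu(S',S)\in\sigma_{S'}^\perp\cap\ZZ^N$ that generates this lattice modulo
$\sigma_S^\perp\cap\ZZ^N$ and is positive on $\sigma_S\setminus\sigma_{S'}$. Then $\ov S$ is a prime
divisor of $\ov{S'}$, and $P^{\nu(S',S)}$ has order one along it.
\item[(X3)] Let $p\in S(\RR)$. In a suitable neighbourhood of $p$, the set $U(\RR)$ is a finite
union of connected \emph{orthants}. The closure of an orthant meets each $S'(\RR)$, $S'\le S$, in an
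open subset, its \emph{face}. The face in $S''$ lies in the closure of the face in $S'$ when
$S'\le S''$. All orthants have the same face in $S(\RR)$, a ball around $p$.
\end{itemize}

\begin{lemma}\label{lem:embed}
There is a small rational map $\zeta$ over $\QQ$, regular on $U(\RR)$, that extends to a
homeomorphism of $X(\RR)$ onto a subset of the unit sphere in $\RR^{(2n+2)^2}$. The number of strata
is small. Each $\zeta(S(\RR))$ is small, and each $\zeta(\ov S(\RR))$ is the zero set of a polynomial
$q_S$ as in Lemma~\ref{lem:zar}. All of these can be computed in small time.
\end{lemma}
\begin{proof}
For $\sigma\in\Sigma_U$ put $b_\sigma=-\sum_{a\in\cH}\sgn_\sigma(a)\,a$. Let $E_\sigma$ consist of
$0$ and the generators of $\sigma^\perp\cap\ZZ^N$. Let $K$ be a small integer that exceeds
$|e\cdot w|$ for all $e\in\bigcup E_\sigma$ and all primitive ray generators $w$ of $\Sigma_U$. If
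$w$ generates a ray of $\tau\in\Sigma_U$, then
\[
(Kb_\sigma+e-Kb_\tau)\cdot w=K\sum_{a\in\cH}\big(|a\cdot w|-\sgn_\sigma(a)\,a\cdot w\big)+e\cdot w
\qquad(e\in E_\sigma).
\]
This is zero if $w\in\sigma$, and positive otherwise. So the monomials $P^{Kb_\sigma+e}$, which we
list as $M_0,M_1,\dots$, define a morphism from $X$ to a projective space. On $X_\tau$, the
coordinate $(\sigma,e)$ is nonzero exactly when $\tau\subseteq\sigma$. Hence the image of a point
determines $\tau$, and then the ratios $P^e$, $e\in E_\tau$, determine the point. The morphism is
therefore injective on $X(\CC)$.

The secant variety of the image has dimension at most $2n+1$. So for general
$\lambda_0,\dots,\lambda_{2n+1}$, the forms $z_l=\sum_i\lambda_l^iM_i$ define a morphism
$z:X\to\PP^{2n+1}$ that is injective on $X(\CC)$. By compactness, this property of $\lambda$ is
equivalent to two conditions on $U$. First, $|z|/|M|$ has a positive lower bound. Second, for every
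$\epsilon>0$ there is $\epsilon'>0$ such that points whose images under $M$ are $\epsilon$ apart
have images under $z$ that are $\epsilon'$ apart. This is a small first-order formula in $O(n)$
variables, so (E1) finds a suitable rational $\lambda$. Put $\zeta=zz^{\top}/|z|^2$.

By injectivity on complex points, the real points of the variety $z(\ov S)$ are the images of the
real points of $\ov S$. The map $z\mapsto zz^\top/|z|^2$ is a biregular isomorphism from
$\PP^{2n+1}(\RR)$ onto a real algebraic set. Since $S(\RR)$ is Zariski dense in $\ov S$, the sets
$\zeta(\ov S(\RR))$ with $\sigma_S=\sigma$ are exactly the $\KK$-irreducible components of the
Zariski closure of $\zeta(X_\sigma(\RR))$. The last set is small: a point $p$ lies in it if and only
if \eqref{eq:orbit} holds with $x$ real and $|\zeta(x)-p|<1/R$. Now apply Lemma~\ref{lem:zar}, and
use $S=\ov S\cap X_\sigma$.
\end{proof}

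\subsection{The Parity Criterion}

Fix a component $V$ of $U$. From now on $X$ denotes the closure of $V$ alone, and we identify
$X(\RR)$ with its image under $\zeta$. A \emph{flag} is a chain of strata
$F=(S_0\le S_1\le\dots\le S_k)$ with $k\ge0$, $S_0=V$ and $\dim\sigma_{S_l}=l$. We write $F\to S$ if
$S_k=S$. The number of flags is small. For $a\in\ZZ^N$ put
\[
G_a^{\pm}=\{x\in\ov A\cap V(\RR)\mid \pm P^a(x)>0\}\cup\{x\in\ov B\cap V(\RR)\mid \pm P^a(x)<0\}.
\]
So $G_a^\pm$ is the set where $\pm P^a$ has the desired sign. It depends only on $a$ modulo $2$.

\begin{definition}[Admissible Parities]\label{def:adm}
A \emph{choice of parities} assigns a bit $\beta(F)\in\{0,1\}$ to each flag with $k\ge1$. For a flag
$F=(S_0,\dots,S_k)$ put
\[
c_F=\sum_{l=1}^k\beta(S_0,\dots,S_l)\,\nu(S_{l-1},S_l).
\]
The choice is \emph{admissible} if for every flag $F\to S$, including the one with $k=0$,
\begin{equation}\label{eq:adm}
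\text{no point of $S(\RR)$ lies in the closures of both $G^+_{c_F}$ and $G^-_{c_F}$ in $X(\RR)$.}
\end{equation}
\end{definition}

\begin{theorem}\label{the:parity}
For a component $V$ of dimension $j$, the following are equivalent.
\begin{itemize}
\item[(i)] $V$ is separable.
\item[(ii)] There is an admissible choice of parities.
\item[(iii)] There are a moderate polynomial $h_V$ over $\KK$ and a small $T$ such that
$h_V\ge\omega^T$ on $\ov A\cap V(\RR)$ and $h_V\le-\omega^T$ on $\ov B\cap V(\RR)$, where
$\omega(x)=\min(\frac12,\dist(x,Y_{j-1}(\RR)))$.
\end{itemize}
\end{theorem}

In order to prove it, we first lift the parities to exponents that are compatible between
neighbouring strata.

\begin{lemma}\label{lem:exp}
For every choice of parities there are small vectors $a_F\equiv c_F\pmod 2$ such that the functions
$\lambda_S(w)=\min_{F\to S}a_F\cdot w$ satisfy $\lambda_S=\lambda_{S'}$ on $\sigma_{S'}$ whenever
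$S'\le S$.
\end{lemma}
\begin{proof}
We use induction on $\dim\sigma_S$, starting from $a_{(V)}=0$. Let $F=(F',S)$ with $F'\to S'$, and
put $\nu=\nu(S',S)$ and
\[
a_F=a_{F'}+(2K+\beta(F))\,\nu .
\]
Then $a_F=a_{F'}$ on $\sigma_{S'}$. So $\lambda_S\le\lambda_{S''}$ on every facet $\sigma_{S''}$ of
$\sigma_S$, where $S''\le S$. It remains to choose $K\ge0$ such that $a_F\ge\lambda_{S''}$ on each of
these facets. Equality on the smaller faces then follows by induction.

Subdivide $\sigma_{S''}$ into the cones on which $\lambda_{S''}$ is one of its linear functions. By
Cramer's rule in dimension at most $n$, these cones have small integer generators $w$, and it
suffices to check the inequality at them. If $w\in\sigma_{S'}$, then
$a_F\cdot w=a_{F'}\cdot w\ge\lambda_{S'}(w)=\lambda_{S''}(w)$. The last equality is the induction
hypothesis for the common face, which has a unique stratum $\le S$ by (X1). If
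$w\notin\sigma_{S'}$, then $\nu\cdot w\ge1$, and any $K\ge|a_{F'}\cdot w|+|\lambda_{S''}(w)|$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:parity}]
Suppose (iii). If $C$ meets $V(\RR)$, then $h_V$ shows (i). Otherwise the constant $1$ does.

\smallskip
(i)$\Rightarrow$(ii). Let $h$ show that $V$ is separable. For a flag $F=(S_0,\dots,S_k)$ put
$\nu_l=\nu(S_{l-1},S_l)$. Using (X2), define nonzero rational functions $h_l\in\KK(S_l)$ by
\[
h_0=h|_V,\qquad m_l=\ord_{S_l}h_{l-1},\qquad h_l=(h_{l-1}P^{-m_l\nu_l})|_{S_l}.
\]
The integer $m_l$ depends only on $S_0,\dots,S_l$. Let $\beta(S_0,\dots,S_l)$ be its parity. Put
$a_l=\sum_{i>l}m_i\nu_i\in\sigma_{S_l}^\perp$ and $f_l=h_lP^{-a_l}\in\KK(S_l)$. Then
$a_0\equiv c_F\pmod2$. Moreover, $f_{l-1}$ is a unit at the generic point of $S_l$, and its
restriction to $S_l$ is $f_l$.

Let $p\in S_k(\RR)$. In the ball of (X3), choose a point at which $f_k$ is regular and nonzero, and
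let $\epsilon$ be its sign there. We claim that for every orthant at $p$ and every $l$, the function
$f_l$ has sign $\epsilon$ on a nonempty open subset of the face in $S_l$. This holds for $l=k$.
Suppose it holds for $l$. A proper subvariety of $S_l$ is nowhere dense in $S_l(\RR)$, so the open
subset contains a point at which $f_{l-1}$ is regular. Then $f_{l-1}$ has sign $\epsilon$ at the
nearby points of the face in $S_{l-1}$. This proves the claim.

So $hP^{c_F}$ takes the sign $\epsilon$ on every orthant at $p$. If \eqref{eq:adm} failed at $p$,
then one orthant would lie in $G^+_{c_F}$, where $hP^{c_F}\ge0$, and one would lie in $G^-_{c_F}$,
where $hP^{c_F}\le0$. This is impossible.

\smallskip
(ii)$\Rightarrow$(iii). Condition \eqref{eq:adm} for $k=0$ says that $\ov A$ and $\ov B$ are
disjoint in $V(\RR)$. Let $\epsilon(x)$ be $1$ on $\ov A\cap V(\RR)$ and $-1$ on
$\ov B\cap V(\RR)$. Take the vectors $a_F$ of Lemma~\ref{lem:exp}. We build one term for each flag,
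in such a way that near $S(\RR)$ the terms with $F\to S$ are as large as all the others.

\emph{Step 1: sizes.} For a stratum $S$ define
\[
d_S(p)=\min\big(\tfrac12,\dist(p,X(\RR)\setminus\St(S))\big),\qquad
\rho_S=\tfrac12\prod_{S''\not\le S}q_{S''},\qquad
M_S=\max_{F\to S}|P^{a_F}|.
\]
Here the $q_{S''}$ are scaled so that they are at most $1$ and $1$-Lipschitz on the unit ball. Then
$\rho_S\le d_S$ by (X1).

Let $p\in\St(S)\cap\St(S')$, say $p\in S''(\RR)$ with $S''\le S$ and $S''\le S'$. The monomials that
are regular on the affine toric chart of $\sigma_{S''}$ are bounded near $p$. So for $x\in V(\RR)$
near $p$, the vector $(-\log|P_i(x)|)_i$ stays within bounded distance of $\sigma_{S''}$. On this
cone $\lambda_S=\lambda_{S'}$. Hence $M_{S'}/M_S$ is bounded near $p$, and by compactness it is
bounded on each set $V(\RR)\cap\{d_Sd_{S'}\ge\eta\}$, $\eta>0$. Apply Lemma~\ref{lem:loj} to
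$M_S/M_{S'}$ and to each factor of $\rho_S$. We obtain a small $T_0$ such that, on $V(\RR)$,
\[
d_S^{T_0}\le\rho_S\le d_S,\qquad (d_Sd_{S'})^{T_0}M_{S'}\le M_S\qquad\text{for all }S,S'.
\]
For $F\to S$ put $g_F=\rho_S^{T_0}P^{a_F}$, and let $M=\max_F|g_F|$, the maximum over all flags. If
$F'\to S'$, then $|g_{F'}|\le d_{S'}^{T_0}M_{S'}\le d_S^{-T_0}M_S$. With $T_1=T_0^2+T_0$ this gives
\begin{equation}\label{eq:dom}
\max_{F\to S}|g_F|\ \ge\ d_S^{T_1}M\qquad\text{on $V(\RR)$, for every $S$.}
\end{equation}

\emph{Step 2: a uniform margin.} The function
\[
p\ \longmapsto\ \max_S\ \min\Big(d_S(p),\ \min_{F\to S}\ \max_\pm\ \dist(p,G^\pm_{a_F})\Big)
\]
is small and continuous on the compact set $X(\RR)$. It is positive, as we see by taking for $S$ the
stratum of $p$ and using \eqref{eq:adm}. By Lemma~\ref{lem:loj} it is at least $\delta=2^{-T}$.

\emph{Step 3: signs.} Let $\kappa$ be the number of flags and $\eta=\delta^{T_1}/(2\kappa)$.
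Lemma~\ref{lem:cut} gives rational functions $s_F^\pm\ge0$ that are at most $\eta$ on $G^\mp_{a_F}$,
and at least $1$ at distance $\ge\delta$ from this set. Put
\[
H=\sum_F(s_F^+-s_F^-)\,g_F .
\]
Let $x\in C\cap V(\RR)$. Each flag contributes at least $-\eta|g_F(x)|$ to $\epsilon(x)H(x)$. Choose
$S$ attaining the maximum in Step 2 at $x$, and then $F\to S$ attaining the maximum in
\eqref{eq:dom}. The point $x$ lies in one of the sets $G^\pm_{a_F}$, so it is at distance
$\ge\delta$ from the other. Hence this flag contributes at least $(1-\eta)|g_F(x)|$. Altogether
\[
\epsilon H\ \ge\ (\delta^{T_1}-\kappa\eta)M\ =\ \tfrac12\delta^{T_1}M\ \ge\
\tfrac12\delta^{T_1}d_V^{T_0^2}\qquad\text{on }C\cap V(\RR),
\]
where the last inequality uses the term $g_{(V)}=\rho_V^{T_0}$.

As a function of $x$, $H$ is a moderate polynomial divided by a small polynomial $Q$ that has no
zero on $V(\RR)$. Put $h_V=Q^2H$. The small function $\frac12\delta^{T_1}d_V^{T_0^2}Q^2$ is
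continuous and positive on $C\cap V(\RR)$. By Lemma~\ref{lem:pieces}, the subsets
$\{\omega\ge\eta'\}$ of $C\cap V(\RR)$ are compact for $\eta'>0$. So Lemma~\ref{lem:loj} gives (iii).
\end{proof}

\subsection{Patching the Components}

We can now prove Theorem~\ref{the:universal}. The argument is a quantitative form of the usual way
of patching with the \L ojasiewicz inequality.

\begin{proof}[Proof of Theorem~\ref{the:universal}]
For $-1\le j\le n$ put $Z_j=Y_j(\RR)\cup Z$ and $\omega_j=\min(\frac12,\dist(\cdot,Z_j))$. By
descending induction we construct moderate polynomials $h_j$ such that
\begin{equation}\label{eq:ind}
h_j\ge\omega_j^T\ \text{ on }\ov A,\qquad h_j\le-\omega_j^T\ \text{ on }\ov B .
\end{equation}
We start with $h_n=0$. Since $Z_{-1}=Z$, the polynomial $h^*=h_{-1}$ then proves the theorem.

For each component $V$ take a polynomial $q_V$ as in Lemma~\ref{lem:zar} with zero set
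$\ov V(\RR)\subset\RR^n$. Scale it so that $q_V\le\min(1,\dist(\cdot,\ov V(\RR)))$ on $C$. Suppose
that $h_j$ is given, and write $\omega=\omega_{j-1}$. Let $q$ be half the product of the $q_V$ over
the components that have dimension less than $j$ or are not separable. By Lemma~\ref{lem:loj},
applied to each factor, $\omega^T\le q\le\omega$ on $C$. Put
\[
g=\sum_{\substack{\dim V=j\\ V\text{ separable}}}h_V\prod_{\substack{\dim V'=j\\ V'\ne V}}q_{V'} .
\]
A point of $Z_j\setminus Z_{j-1}$ lies in exactly one separable component $V$ of dimension $j$. At
this point only the term of $V$ survives, and its factors $q_{V'}$ are positive. By
Theorem~\ref{the:parity} and Lemma~\ref{lem:loj}, there is a small $T_1$ such that
\[
g\ge\omega^{T_1}\ \text{ on }\ov A\cap Z_j\setminus Z_{j-1},\qquad
g\le-\omega^{T_1}\ \text{ on }\ov B\cap Z_j\setminus Z_{j-1}.
\]
As $g$ is moderate, we may also assume that $g$ and its gradient are bounded by $2^{T_1}$ on a ball
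containing $C$. We put $h_{j-1}=h_j+q^Kg$, and verify \eqref{eq:ind} at $x\in\ov A$. The argument
for $\ov B$ is symmetric. If $x\in Z_{j-1}$, then $q(x)=0$ and $h_j(x)\ge0$, which suffices. So let
$\omega(x)>0$.

Suppose first that some $x'\in\ov A\cap Z_j$ satisfies $|x-x'|<\omega(x)^{3T_1+1}$. Then
$\omega(x')\ge\omega(x)/2\ge\omega(x)^2$, so
\[
g(x)\ge\omega(x)^{2T_1}-2^{T_1}\omega(x)^{3T_1+1}\ge\omega(x)^{2T_1+1}.
\]
Since $h_j(x)\ge0$, we get $h_{j-1}(x)\ge\omega(x)^{TK+2T_1+1}$.

The remaining points form a small set. Its subsets $\{\omega\ge\eta\}$, $\eta>0$, are compact and
disjoint from $Z_j$. By Lemma~\ref{lem:loj} we have $\omega_j\ge\omega^T$ on this set, and hence
$h_j\ge\omega^{T_2}$ for a small $T_2$. For $K\ge T_1+T_2+1$ we have $|q^Kg|\le\omega^{T_2+1}$.
Therefore $h_{j-1}\ge\omega^{T_2+1}$ on this set, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:exist}
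There is a weak separator with no zero in $A$ if and only if $Z\cap A=\emptyset$. There is one with
no zero in $A\cup B$ if and only if $Z\cap(A\cup B)=\emptyset$. In either case $h^*$ is one.
\end{corollary}

\section{Algorithmic Formulation}\label{sec:alg}

In this section, we turn Corollary~\ref{cor:exist} into a procedure for Problem~\ref{prob}. There
are too many choices of parities to try them all, but the bits on different extensions of a flag
are independent. For a stratum $S$ and $c\in\ZZ^N$, let $\mathrm{Win}(S,c)$ be true if
\begin{itemize}
\item no point of $S(\RR)$ lies in the closures of both $G_c^+$ and $G_c^-$, and
\item for every $S^+\ge S$ with $\dim\sigma_{S^+}=\dim\sigma_S+1$, there is $b\in\{0,1\}$ such that
$\mathrm{Win}(S^+,c+b\,\nu(S,S^+))$.
\end{itemize}
An admissible choice exists exactly when $\mathrm{Win}(V,0)$ holds, and the recursion finds one.

\begin{algorithm}[ht]
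\caption{Polynomial interpolant generation}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Formulas $\phi(\xx,\yy)$ and $\psi(\xx,\zz)$, and $\KK\in\{\QQ,\RR\}$
\ENSURE yes/no, together with an interpolant if the answer is yes and $\KK=\QQ$
\STATE Eliminate $\yy$ and $\zz$, and replace $A,B$ by their images under $\iota$;
\STATE Compute a stratifying family for $\ov A,\ov B$, and its components; $Z\gets\emptyset$;
\FOR{each component $V$}
\STATE Compute the strata of $V$ by Lemmas~\ref{lem:fan} and~\ref{lem:embed};
\STATE \textbf{if not} $\mathrm{Win}(V,0)$ \textbf{then} $Z\gets Z\cup\ov V(\RR)$;
\ENDFOR
\STATE \textbf{if} $Z\cap A\ne\emptyset$ \textbf{then return} no;
\RETURN yes and, if $\KK=\QQ$, the polynomial $h^*$ transformed back to the variables $\xx$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Algorithm~\ref{alg} is sound and complete by Proposition~\ref{prop:bounded},
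Theorem~\ref{the:parity} and Corollary~\ref{cor:exist}. Eliminating one block of at most $\ell$
quantifiers takes time $L'=L^{O((\ell+1)(r+1))}$ \cite[Chapter 14]{BPR06}. From then on we measure
smallness with respect to $L'$ and $n=r+1$, so that small numbers are at most $\Delta$.

The recursion for $\mathrm{Win}$ has depth at most $n$ and small branching. Each of its tests is a
small first-order sentence, as is the test $S^+\ge S$ and the test in line 7. This proves (b). The
polynomial $h^*$ is moderate, which proves (a). If $\KK=\QQ$, then $h^*$ is obtained by the explicit
formulas of Section~\ref{sec:exist} from small rational polynomials, and the exponents in them can
be taken from the a priori bounds. This proves (c). To require $\psi\models h<0$, test
$Z\cap(A\cup B)$ in line 7.
\end{proof}

\begin{example}\label{ex:cheb}
Let $\mathsf{T}_\ell$ be the Chebyshev polynomial of degree $\ell\ge2$, and let
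\[
\phi:\quad y_1=\mathsf{T}_\ell(x)\wedge\bigwedge_{i=2}^{\ell}y_i=\mathsf{T}_\ell(y_{i-1})\wedge y_\ell=1 .
\]
Let $\psi$ be the same formula in variables $z_i$, but with $z_\ell=-1$. Then $L=\ell^{O(1)}$, and
$A\cup B$ consists of $\ell^\ell+1$ points on a line that alternate between $A$ and $B$. A
polynomial interpolant exists, and each one has degree at least $\ell^\ell=L^{\Omega(\ell)}$. So for
fixed $r$ the exponent in Theorem~\ref{the:main}(a) has the right order.
\end{example}

\section{Application to Linear Arithmetic}\label{sec:lin}

In this section, we prove Theorem~\ref{the:pspace}. The definition of $\mathrm{Win}$ alternates
between choosing a stratum and choosing a bit. We first show that this alternation cannot be
avoided, by nesting the obstruction of Example~\ref{ex:intro}(b).

\begin{proposition}\label{prop:hard}
The existence question in Problem~\ref{prob} is {\rm PSPACE}-hard for contradictory linear formulas
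with bounded variables.
\end{proposition}
\begin{proof}
Consider a quantified Boolean formula
$\Theta=\exists\xi_1\forall\eta_1\cdots\exists\xi_k\forall\eta_k\,\theta$ with $k\ge1$. A binary word
$w$ of length $2l$ is \emph{true} if $\Theta$ is true once its first $2l$ variables are set to $w$.
For a word $v$, let $c(v)$ be three times the integer with binary digits $v$, and put
$I_v^+=(c(v),c(v)+1)$ and $I_v^-=(c(v)-1,c(v))$.

For $w$ of length $2l$ we define open sets $A_w,B_w$ in the variables $t_{l+1},\dots,t_{k+1}$. If
$l=k$, both are $I_w^+$ when $w$ is true, and both are empty otherwise. If $l<k$, put
\begin{align*}
A_w&=\bigcup_{\xi\in\{0,1\}}(I^+_{w\xi}\times A_{w\xi0})\cup(I^+_{w\xi}\times A_{w\xi1})
\cup(I^-_{w\xi}\times B_{w\xi1}),\\
B_w&=\bigcup_{\xi\in\{0,1\}}I^-_{w\xi}\times B_{w\xi0}.
\end{align*}
The coordinate $t_{k+1}$ of a point determines a word of length $2k$ that extends $w$. It follows
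that $A_w$ and $B_w$ are disjoint for $l<k$. Let $A,B$ be the sets of the empty word.

These sets are projections of linear formulas of polynomial size. Use local variables
$\xi_l,\eta_l\in\{0,1\}$ and $e_0,\dots,e_k\in\{\pm1\}$. Require $\theta$ and
$t_{k+1}\in I^+_{\xi_1\eta_1\dots\xi_k\eta_k}$. For $1\le l\le k$ require
$t_l\in I^{e_l}_{\xi_1\eta_1\dots\xi_l}$, and require $e_{l-1}=e_l$ if $\eta_l=0$ and $e_{l-1}=1$ if
$\eta_l=1$. Adding $e_0=1$ gives $\phi$. Adding $e_0=-1$, with fresh local variables, gives $\psi$.

\emph{If $w$ is true, the only weak separator of $A_w,B_w$ is zero.} This is clear for $l=k$.
Otherwise choose $\xi$ such that $w\xi0$ and $w\xi1$ are both true. Let $h\ne0$ be a weak separator.
Write $h=(t_{l+1}-c(w\xi))^mh_1$, where the restriction $h_0$ of $h_1$ to $t_{l+1}=c(w\xi)$ is
nonzero. If $m$ is even, then $h_0$ is a weak separator of $A_{w\xi0},B_{w\xi0}$. If $m$ is odd, it
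is one of $A_{w\xi1},B_{w\xi1}$. Both cases contradict the induction hypothesis.

\emph{If $w$ is false, an integer polynomial is positive on $A_w$ and negative on $B_w$.} Put
$m_w=1$ if $l=k$. Otherwise choose for each $\xi$ a bit $\eta(\xi)$ such that $w\xi\eta(\xi)$ is
false, and put
\[
m_w=\prod_{\xi\in\{0,1\}}(t_{l+1}-c(w\xi))^{\eta(\xi)}\,m_{w\xi\eta(\xi)}.
\]
For a word $u$ of length $2k$, let $R_u$ be the part of $A_w\cup B_w$ where $t_{k+1}\in I_u^+$. Let
$\epsilon$ be $1$ on $A_w$ and $-1$ on $B_w$. We claim that $\epsilon m_w$ has a constant nonzero
sign on each $R_u$.

A factor $t_i-c(v)$ has constant sign on $R_u$ unless $v$ is a prefix of $u$. Let $u$ begin with
$w\xi\eta$. If $\eta\ne\eta(\xi)$, only the factor $(t_{l+1}-c(w\xi))^{\eta(\xi)}$ matters, and its
sign on $R_u$ is $\epsilon$. If $\eta=\eta(\xi)$, then $\epsilon$ times the sign of this factor is
$1$ over $A_{w\xi\eta}$ and $-1$ over $B_{w\xi\eta}$, so the claim follows by induction. It remains
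to multiply $m_w$ by an integer polynomial in $t_{k+1}$ that has the appropriate sign on each
$I_u^+$.

Thus a polynomial interpolant exists if and only if $\Theta$ is false.
\end{proof}

\begin{proposition}\label{prop:in}
For linear formulas, the existence question in Problem~\ref{prob} is in {\rm PSPACE}.
\end{proposition}
\begin{proof}
By Cramer's rule there is $p=L^{O(1)}$ such that $A$ and $B$ are unions of faces of the arrangement
$\cL$ of all nonzero affine forms on $\RR^r$ whose coefficients are integers of at most $p$ bits.
For each flat $\Lambda$ of $\cL$, let $V$ be the complement in $\Lambda$ of the hyperplanes that do
not contain it. The remaining forms embed $V$ into a torus as a linear subvariety, which is sch\"on.
Its closure for the fan of chains of flats is the wonderful model of the projective closure of
$\Lambda$; see \cite{DCP95} and \cite[Section 4]{Tev07}. This model is smooth. Its boundary divisors
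cross normally and correspond to the nonempty proper projective flats. Its strata correspond to the
chains of such flats, and they are absolutely irreducible.

Apart from size estimates, the proofs of Theorems~\ref{the:universal} and~\ref{the:parity} use only
the conclusions of Lemma~\ref{lem:pieces}, properties (X1)--(X3), and a projective embedding of $X$.
So they apply with these sets $V$ as components, once we transport their real points by $\iota$ and
add the point of the sphere missed by $\iota$ as a further component. Hence a polynomial interpolant
exists if and only if $\mathrm{Win}(V,0)$ holds for every flat $\Lambda$ that meets $A$.

A position of the recursion is a chain of at most $r$ flats with one bit for each, namely the parity
of the order of $P^c$ along its divisor. A move inserts a flat into the chain and chooses its bit.
So positions have polynomial size, and it remains to test \eqref{eq:adm} in polynomial space.

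Write the chain as linear subspaces $0=W_0\subset W_1\subset\dots\subset W_{k+1}$ of $\RR^{r+1}$,
where $W_{k+1}$ corresponds to $\Lambda$, and let $b_1,\dots,b_k$ be the bits. A real point of the
stratum is represented by vectors $v_i\in W_i$, $1\le i\le k+1$, where $v_i$ lies on no hyperplane of
$\cL$ that contains $W_{i-1}$ but not $W_i$. Its orthants are represented by the projective points
\[
[\,v_1+s_1\tau v_2+s_1s_2\tau^2v_3+\dots+s_1\cdots s_k\tau^kv_{k+1}\,],\qquad s\in\{\pm1\}^k,
\]
for all sufficiently tiny $\tau>0$. At these points the sign of $P^c$ is $\prod s_i^{b_i}$, up to a
factor that does not depend on $s$. Whether such a point lies in $\ov A$ or $\ov B$ depends only on
$s$ and on the signs of the forms of $\cL$ at the $v_i$. So we may take the $v_i$ and $\tau$ rational
of polynomial bit length. Membership of a rational point in $\ov A$ or $\ov B$ is decided by running
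through the sign conditions on the atoms and solving linear programs. Enumerating all these data
tests \eqref{eq:adm} in polynomial space.
\end{proof}

Propositions~\ref{prop:hard} and~\ref{prop:in} together prove Theorem~\ref{the:pspace}.

\section{Conclusion}\label{sec:con}

We have given a sound and complete procedure for polynomial Craig interpolants of arbitrary
polynomial formulas, with strict inequalities and unbounded variables allowed. It decides whether
such an interpolant exists, bounds its degree, and constructs one with rational coefficients
whenever this is possible. Its cost is polynomial when the number of variables is fixed. For linear
formulas we have shown that the existence problem is PSPACE-complete.

The procedure has not been implemented, and we have made no attempt to optimize its exponents. For
nonlinear formulas with an unbounded number of common variables, a gap remains between
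PSPACE-hardness and our doubly exponential upper bound. We do not know whether singly exponential
degree always suffices.

\end{document}
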